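\documentclass[12pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathrm{d}\text{-}\Sigma_2}
\DeclareMathOperator{\Gen}{Gen}

\title{On the computability of Scott sentences\\ for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated group with solvable word problem is characterized among countable structures by a computable $\Sigma_3$ sentence of $\mathcal{L}_{\omega_1\omega}$, and often by a $\dS$ sentence. Alvir, Knight, and McCoy determined when such a group has a $\dS$ Scott sentence and when it has a computable one, leaving open whether the two conditions differ. We show that they do, even for finitely presented residually finite groups. Our example has a $\dS$ Scott sentence, but a set computes such a sentence only if it computes the halting problem. Its index set is $\Sigma^0_3$-$m$-complete. We also give a solvable example of derived length three, and show that there is no metabelian example.
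\end{abstract}

\section{Introduction}

By a theorem of Scott \cite{Sco65}, each countable structure is the only countable model, up to isomorphism, of some sentence of $\mathcal{L}_{\omega_1\omega}$. Such a sentence is a \emph{Scott sentence} for the structure. For a finitely generated group it is easy to write one down: it says that some tuple satisfies exactly the right relations and that every element is a word in that tuple. This sentence is $\Sigma_3$, and it is computable if the group has solvable word problem \cite{KS18}.

Usually one can do better. A sentence is $\dS$ if it is the conjunction of a $\Sigma_2$ sentence and a $\Pi_2$ sentence. Computable $\dS$ Scott sentences were found for many groups by Knight and Saraph \cite{KS18} and by Ho \cite{Ho17}. On the other hand, Harrison-Trainor and Ho \cite{HH18} built a computable finitely generated group with no $\dS$ Scott sentence at all. The dividing line is described by the following theorem.

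\begin{theorem}[Alvir, Knight, and McCoy \cite{AKM20}]\label{thm:akm}
Let $G$ be a group generated by a finite tuple $\bar a$.
\begin{enumerate}
\item $G$ has a $\dS$ Scott sentence if and only if the automorphism orbit of $\bar a$ is defined by a $\Pi_1$ formula.
\item If $G$ is computable, then $G$ has a computable $\dS$ Scott sentence if and only if this orbit is defined by a computable $\Pi_1$ formula.
\end{enumerate}
\end{theorem}

This leaves open whether a computable finitely generated group can satisfy the condition in (1) but not the condition in (2). To our knowledge the question has not been settled since. For general structures, the analogous phenomenon does occur. There is a computable structure that has a $\Pi_2$ Scott sentence but lacks a computable one \cite{AKM20}, and Alvir, Csima, and Harrison-Trainor \cite{ACH25} showed that it can even lack a computable $\Sigma_4$ Scott sentence. Those examples are not finitely generated.

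For groups, the closest work is due to Paolini \cite{Pao24}. He showed that a computable Hopfian finitely presented group has a computable $\dS$ Scott sentence exactly when its \emph{weak Whitehead problem} is decidable, that is, when one can decide membership in the orbit of a generating tuple. He deduced that all hyperbolic groups and all polycyclic-by-finite groups have computable $\dS$ Scott sentences.

We answer the question with a group that is finitely presented and residually finite. Recall that such a group is Hopfian and has solvable word problem \cite[Chapter IV.4]{LS77}. We also determine exactly which oracles supply the missing sentence.

\begin{theorem}\label{thm:main}
There is a finitely presented residually finite group $G$ with a $\dS$ Scott sentence but no computable $\dS$ Scott sentence. Moreover, for $X\subseteq\omega$ the following are equivalent:
\begin{enumerate}
\item $X$ computes the halting problem.
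\item $G$ has an $X$-computable $\dS$ Scott sentence.
\item $G$ has an $X$-computable $\Pi_3$ Scott sentence.
\end{enumerate}
\end{theorem}

The \emph{index set} of $G$ is the set of indices of computable structures isomorphic to $G$. A standard way to show that a Scott sentence is optimal is to prove that the index set is complete at the same level, as in \cite{CHKM06,KS18}. For our group the index set is more complicated than the best Scott sentence suggests.

\begin{theorem}\label{thm:index}
The index set of the group $G$ of Theorem \ref{thm:main} is $\Sigma^0_3$-$m$-complete.
\end{theorem}

\noindent So no computable $\dS$ sentence characterizes $G$ even among the computable groups.

The group $G$ contains non-abelian free subgroups. If we ask only for finite generation, then there is a solvable example, and we can find the least possible derived length.

\begin{theorem}\label{thm:solvable}
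There is a computable, finitely generated, residually finite solvable group of derived length three for which the conclusions of Theorems \ref{thm:main} and \ref{thm:index} hold. Every finitely generated metabelian group has a computable $\dS$ Scott sentence.
\end{theorem}

The proofs use injective endomorphisms for which surjectivity is undecidable. In Section \ref{sec:reduction} we take direct limits of copies of a group along such endomorphisms, and obtain groups that are not finitely generated but satisfy a given computable sentence. In Section \ref{sec:units} we use tilings to show that one cannot recognize units in the group algebra $R$ of a certain finitely presented metabelian group. In Section \ref{sec:group} we build a finitely presented residually finite group on which $R$ acts by endomorphisms. Section \ref{sec:cor} contains the proof of Theorem \ref{thm:solvable} and some purely group-theoretic consequences.

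Our examples have torsion, which the encoding of tilings uses in an essential way. They also code the whole halting problem. This suggests two questions.

\begin{question}
Is there a finitely presented linear group, or a finitely presented torsion-free residually finite group, with no computable $\dS$ Scott sentence?
\end{question}

\begin{question}
In Theorem \ref{thm:main}, can the halting problem be replaced by an arbitrary non-computable c.e.\ set?
\end{question}

\section{A reduction to endomorphisms}\label{sec:reduction}

We work in the language of groups with multiplication, inverse, and identity. Write $K$ for the halting problem. Throughout this section $G$ is a group with solvable word problem, generated by a finite tuple $\bar a$. Let $\Gen(G)$ be the set of tuples of words $\bar w$, of the same length as $\bar a$, such that $\bar w(\bar a)$ generates $G$. This set is c.e., since we can search for expressions of $\bar a$ in terms of $\bar w(\bar a)$.

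We begin with the upper bound. For finitely presented groups this is known (see \cite{Pao24}). We need it for groups that are finitely presented within a variety, so we include the argument.

\begin{lemma}\label{lem:upper}
Suppose that $G$ is Hopfian and is finitely presented within some variety of groups. Then $G$ has a $\Gen(G)$-computable, and hence a $K$-computable, $\dS$ Scott sentence.
\end{lemma}

\begin{proof}
Let $\rho(\bar x)$ be the conjunction of a finite set of defining relations for $\bar a$ within the variety. A tuple from $G$ satisfies $\rho$ if and only if it is the image of $\bar a$ under an endomorphism. Let $\theta(\bar x)$ be the $\Pi_1$ formula
\[
\bigwedge_{w(\bar a)=1} w(\bar x)=1\ \wedge \bigwedge_{w(\bar a)\neq 1} w(\bar x)\neq 1\ \wedge \bigwedge_{\bar w\notin \Gen(G)}\forall \bar y\ \neg\big(\rho(\bar y)\wedge \bar x=\bar w(\bar y)\big).
\]

First, $G\models\theta(\bar a)$. Indeed, suppose that $\rho(\bar c)$ holds and $\bar a=\bar w(\bar c)$. The endomorphism $\alpha$ with $\alpha(\bar a)=\bar c$ is then surjective, so it is an automorphism. Hence $\bar w(\bar a)=\alpha^{-1}(\bar a)$ generates $G$, and $\bar w\in\Gen(G)$.

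Second, any $\bar b$ satisfying $\theta$ in $G$ generates $G$. To see this, write $\bar b=\bar w(\bar a)$. Taking $\bar y=\bar a$ shows that $\bar w\in\Gen(G)$.

Thus $G$ satisfies the conjunction of the group axioms with
\[
\exists\bar x\ \theta(\bar x)\quad\text{and}\quad \forall\bar x\,\forall z\ \Big(\theta(\bar x)\rightarrow\bigvee_w z=w(\bar x)\Big).
\]
Any model of this sentence is generated by a tuple with exactly the relations of $\bar a$, so it is isomorphic to $G$. The sentence is $\dS$ and $\Gen(G)$-computable.
\end{proof}

The lower bounds all come from one hypothesis.

\begin{definition}
A \emph{halting sequence} for $G$ is a sequence $(\sigma_n)_{n\in\omega}$ of injective endomorphisms of $G$ such that words for $\sigma_n(\bar a)$ can be computed from $n$, and $\sigma_n$ is surjective if and only if $n\in K$.
\end{definition}

Direct limits of copies of one finitely generated structure were used by Harrison-Trainor and Ho \cite{HH18}. Choosing the embeddings in a direct system so that a given computable sentence survives in the limit is also the method of \cite{ACH25}. In our setting the undecidability of $K$ supplies the embeddings.

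\begin{lemma}\label{lem:lower}
Suppose that $G$ has a halting sequence and that $X$ does not compute $K$. Then every $X$-computable $\Pi_3$ sentence true in $G$ is true in a countable group that is not finitely generated.
\end{lemma}

\begin{proof}
We first make an observation. Let $\chi$ be an $X$-computable $\Pi_1$ formula, and suppose that $G\models\chi(\bar c)$. The set
\[
\{n : G\models\chi(\sigma_n(\bar c))\}
\]
is co-c.e.\ in $X$. It contains $K$, because $\sigma_n$ is an automorphism for $n\in K$. It cannot equal $K$, because $K$ is c.e.\ and not $X$-computable. So there is a non-surjective self-embedding $\sigma$ of $G$ with $G\models\chi(\sigma(\bar c))$. In other words, $G$ is a proper subgroup of a copy of $G$ in which $\chi(\bar c)$ still holds.

Now suppose that $G$ satisfies
\[
\psi=\bigwedge_i\forall\bar u_i\ \bigvee_j\exists\bar v_{ij}\ \chi_{ij}(\bar u_i,\bar v_{ij}),
\]
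where each $\chi_{ij}$ is an $X$-computable $\Pi_1$ formula. We build a chain $G_0<G_1<\cdots$ of copies of $G$. At stage $s$ we have a finite list of \emph{commitments}. Each is a statement $\chi_{ij}(\bar b,\bar d)$ that is true in $G_s$.

\medskip
\noindent\textit{Construction.} Let $G_0=G$, with no commitments. At stage $s$, consider a pair $(i,\bar b)$, with $\bar b$ a tuple from $G_s$ of the length of $\bar u_i$. By the usual bookkeeping we arrange that every such pair from the union of the chain is considered at some stage. Since $G_s\models\psi$, there are $j$ and $\bar d\in G_s$ with $G_s\models\chi_{ij}(\bar b,\bar d)$. Add this statement to the list. The conjunction of the list is an $X$-computable $\Pi_1$ formula about a tuple from $G_s$. By the observation, we can choose a copy $G_{s+1}$ of $G$ that properly contains $G_s$ and satisfies all the commitments.

\noindent\textit{End construction.}
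\medskip

Let $H=\bigcup_sG_s$. A $\Pi_1$ statement true in all but finitely many $G_s$ is true in $H$. So every commitment holds in $H$, and therefore $H\models\psi$. As the union of a strictly increasing chain of subgroups, $H$ is not finitely generated.
\end{proof}

\begin{lemma}\label{lem:index}
If $G$ has a halting sequence, then its index set is $\Sigma^0_3$-$m$-complete.
\end{lemma}

\begin{proof}
The index set is $\Sigma^0_3$ because $G$ has a computable $\Sigma_3$ Scott sentence. For hardness we reduce the $\Sigma^0_3$-$m$-complete set $\{e: W_e\text{ is cofinite}\}$. Fix a computable function $h$ such that $h(e,j)\in K$ if and only if $j\in W_e$. Let $H_e$ be the direct limit of
\[
G\xrightarrow{\ \sigma_{h(e,0)}\ }G\xrightarrow{\ \sigma_{h(e,1)}\ }G\xrightarrow{\ \sigma_{h(e,2)}\ }\cdots .
\]
An element of $H_e$ is represented by a pair $(j,g)$, with $g$ in the $j$th copy of $G$. All the maps are injective, so two pairs represent the same element exactly when they agree in the later of their two copies. This is decidable, and the group operations can be computed in the same way. Hence we can compute from $e$ an index for a computable copy of $H_e$.

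If $W_e$ is cofinite, then all but finitely many of the maps are automorphisms, and $H_e\cong G$. Otherwise infinitely many of them are not surjective, and $H_e$ is not finitely generated.
\end{proof}

Since a $\dS$ sentence is also $\Pi_3$, these three lemmas give the following.

\begin{proposition}\label{prop:reduction}
Suppose that $G$ is Hopfian, has solvable word problem, is finitely presented within some variety, and has a halting sequence. Then $G$ has a $\dS$ Scott sentence, conditions (1)--(3) of Theorem \ref{thm:main} are equivalent for $G$, and the index set of $G$ is $\Sigma^0_3$-$m$-complete.
\end{proposition}

\section{A group algebra in which units cannot be recognized}\label{sec:units}

Let $k$ be the field with three elements. The goal of this section is the following.

\begin{proposition}\label{prop:units}
There are a finitely presented metabelian group $\Lambda$ and a computable sequence $(u_n)_{n\in\omega}$ in $R=k[\Lambda]$ such that the map $r\mapsto ru_n$ on $R$ is injective for every $n$, and is surjective if and only if $n\in K$.
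\end{proposition}

We will encode tiling problems in the group algebra of the lamplighter group $L=C_2\wr\Z^2$. Encoding computations in group rings of lamplighter groups goes back to Grabowski \cite{Gra15}, who used it for the zero-divisor problem. We combine this idea with the plane-filling paths that Kari \cite{Kar94} introduced to study reversibility of cellular automata.

We quote two results on tilings. A finite set of Wang tiles is \emph{aperiodic} if it tiles the plane but has no tiling invariant under a finite-index subgroup of $\Z^2$.

\begin{theorem}[Berger \cite{Ber66}]\label{thm:berger}
There is a computable sequence $(T_n)_{n\in\omega}$ of nonempty finite sets of Wang tiles such that $T_n$ tiles the plane if and only if $n\notin K$. There is an aperiodic set of Wang tiles.
\end{theorem}

A \emph{directed tile set} is a finite set $D$ with two pieces of extra structure. The first is a translation-invariant local rule, which determines whether a configuration $c\colon\Z^2\to D$ is \emph{valid} at a cell from the values of $c$ on a fixed finite neighborhood of that cell. The second is an \emph{arrow} in $\{(\pm1,0),(0,\pm1)\}$ attached to each tile. The \emph{path} of $c$ from a cell $v_0$ is the sequence $v_0,v_1,\ldots$ in which $v_{i+1}-v_i$ is the arrow of $c(v_i)$.

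\begin{theorem}[Kari \cite{Kar94}; see also \cite{Kar05}]\label{thm:kari}
There is a directed tile set $D$ with the following properties.
\begin{enumerate}
\item Some configuration is valid at every cell.
\item If a configuration is valid at every cell of one of its paths, then that path covers arbitrarily large squares.
\end{enumerate}
\end{theorem}

\noindent In (2), nothing is assumed about validity at cells off the path.

\begin{lemma}\label{lem:nilpotent}
From a nonempty finite set $T$ of Wang tiles we can compute an element $z_T\in k[L]$ that is nilpotent if and only if $T$ does not tile the plane.
\end{lemma}

\begin{proof}
Let $D$ be as in Theorem \ref{thm:kari}. Choose $m\geq1$ and a surjection $\{\pm1\}^m\to D\times T$. Let $\Omega$ be the compact space of all maps $c\colon\Z^2\to\{\pm1\}^m$. Through the surjection, each $c\in\Omega$ has a $D$-layer and a $T$-layer. Call a cell $v$ \emph{good} for $c$ if the $D$-layer is valid at $v$ and the $T$-tile at $v$ matches its four neighbors. By the \emph{path of $c$} we mean the path of its $D$-layer from the origin.

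We claim that $T$ tiles the plane if and only if some $c\in\Omega$ has a path consisting entirely of good cells. If $T$ tiles the plane, take a $c$ whose $T$-layer is a tiling and whose $D$-layer is valid everywhere. Conversely, an entirely good path covers arbitrarily large squares. So $T$ tiles arbitrarily large squares, and by compactness it tiles the plane.

Next we represent $\Omega$ inside $k[L]$. For $v=(v_1,v_2)\in\Z^2$ and $0\leq i<m$, let $a_{i,v}\in L$ be the lamp at position $(mv_1+i,v_2)$, and let $\tau_v\in L$ be translation by $(mv_1,v_2)$. Then
\[
\tau_v\,a_{i,w}\,\tau_v^{-1}=a_{i,v+w}.
\]
The $a_{i,v}$ form a basis of the base group $B$ of $L$. Since $2$ is invertible in $k$, sending $a_{i,v}$ to the function $c\mapsto c(v)_i$ identifies $k[B]$ with the algebra of functions $\Omega\to k$ that depend on finitely many cells. This identification is effective: the indicator function of a finite pattern is a product of elements $(1\pm a_{i,v})/2$. For $f\in k[B]$ we have
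\[
\tau_vf\tau_v^{-1}=f^v,\qquad\text{where } f^v(c)=f\big(c(\,\cdot+v)\big).
\]
Also, a finite sum $\sum_vF_v\tau_v$ with $F_v\in k[B]$ is zero only if every $F_v$ is zero.

For each of the four arrows $d$, let $f_d\in k[B]$ be the indicator function of the set of $c$ for which the origin is good and carries the arrow $d$. Define
\[
z_T=\sum_d f_d\,\tau_d .
\]
For $\ell\geq0$ and $v\in\Z^2$, let $F_{\ell,v}$ be the indicator function of the set of $c$ whose path $v_0,v_1,\ldots$ has $v_0,\ldots,v_{\ell-1}$ good and $v_\ell=v$. We show by induction that
\begin{equation}\label{eq:power}
z_T^{\,\ell}=\sum_vF_{\ell,v}\,\tau_v .
\end{equation}
This is clear for $\ell=0$. Multiplying \eqref{eq:power} on the right by $z_T$ gives
\[
z_T^{\,\ell+1}=\sum_{v,d}F_{\ell,v}\,f_d^{\,v}\,\tau_{v+d}.
\]
The function $F_{\ell,v}f_d^{\,v}$ takes the value $1$ at $c$ exactly when $v_0,\ldots,v_\ell$ are good, $v_\ell=v$, and $v_{\ell+1}=v+d$. Otherwise it takes the value $0$. For each $c$ this happens for at most one pair $(v,d)$, so there is no cancellation, and we obtain \eqref{eq:power} for $\ell+1$.

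Thus $z_T^{\,\ell}\neq0$ if and only if some $c$ has a path whose first $\ell$ cells are good. As $\ell$ varies, these conditions define a decreasing sequence of closed subsets of $\Omega$. So $z_T$ fails to be nilpotent if and only if some $c$ has an entirely good path. By the claim, this holds if and only if $T$ tiles the plane.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:units}]
Let $H=L\times\langle t\rangle$, with $t$ of infinite order. This is a finitely generated metabelian group. By the theorem of Baumslag \cite{Bau73} and Remeslennikov \cite{Rem73}, every such group embeds in a finitely presented metabelian group. Fix such a group $\Lambda\geq H$. The embedding is given by finitely many words, so it is computable. With $T_n$ as in Theorem \ref{thm:berger}, put
\[
u_n=1-t\,z_{T_n}.
\]

Write $z=z_{T_n}$ and $u=u_n$. We have $R=\bigoplus_g g\,k[H]$, where $g$ ranges over representatives of the left cosets of $H$. Right multiplication by $u$ preserves each summand, and acts on it just as it acts on $k[H]$. So it suffices to work in $k[H]=k[L][t,t^{-1}]$.

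If $r\neq0$, then $ru$ and $r$ have the same term of lowest degree in $t$. Hence $r\mapsto ru$ is injective.

If $z^\ell=0$, then $u$ has the inverse $\sum_{i<\ell}t^iz^i$, so the map is surjective. Conversely, suppose that $ru=1$, where $r=\sum_ir_it^i$ with $r_i\in k[L]$. Comparing lowest terms gives $r_0=1$ and $r_i=0$ for $i<0$. Comparing the remaining terms gives $r_{i+1}=r_iz$ for $i\geq0$. So $r_i=z^i$ for all $i\geq 0$. Only finitely many $r_i$ are nonzero, so $z$ is nilpotent.

Therefore the map is surjective if and only if $z_{T_n}$ is nilpotent. By Lemma \ref{lem:nilpotent} and Theorem \ref{thm:berger}, this holds if and only if $n\in K$.
\end{proof}

Finitely generated metabelian groups are residually finite, by a theorem of Hall \cite{Hal59}. So $\Lambda$ is residually finite, and being finitely presented it has solvable word problem.

\section{A finitely presented group with a $\dS$ Scott sentence but no computable one}\label{sec:group}

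As a first attempt, consider the wreath product $C_3\wr\Lambda=R\rtimes\Lambda$. Right multiplication by the $u_n$ gives it a halting sequence. However, this group is not finitely presented: we need infinitely many relations to say that $R$ is abelian.

We repair this by using two copies of $R$, each moved by its own copy of $\Lambda$. A single relation then makes the two copies commute with each other. Adding two elementary matrices forces each copy to be abelian. This step is modeled on the familiar use of commutator relations between elementary matrices in presentations of linear groups, as in \cite{KM99}. We impose as few relations on the matrices as we can, which keeps the group residually finite.

The construction makes sense for any group $Q$. Let
\[
E(Q)=\big\langle\, Q\times Q,\ p,\ q\ \big|\ p\text{ and }q\text{ commute with }(g,g)\text{ for all }g\in Q\,\big\rangle .
\]
The group $Q\times Q$ is the semidirect product of $Q\times1$ with the diagonal subgroup. So this is a presentation of a semidirect product
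\begin{equation}\label{eq:E}
E(Q)\cong(Q*F)\rtimes Q .
\end{equation}
Here $F$ is the free group on $p$ and $q$, and the first copy of $Q$ is $Q\times1$. The second copy is the diagonal, which acts by conjugation on the first copy and trivially on $F$.

Let $M(Q)=k[Q]\oplus k[Q]$. Define
\[
(g,h)\cdot(r,s)=(gr,hs),\qquad p\cdot(r,s)=(r+s,s),\qquad q\cdot(r,s)=(r,r+s).
\]
The maps $p$ and $q$ are invertible and commute with each $(g,g)$, so this defines an action of $E(Q)$ on $M(Q)$. Put
\[
G(Q)=M(Q)\rtimes E(Q).
\]
A homomorphism $Q\to Q'$ induces a homomorphism $G(Q)\to G(Q')$. Let $x$ and $y$ be the elements $(1,0)$ and $(0,1)$ of $M(Q)$. Inside $G(Q)$ we write the group operation multiplicatively.

\begin{lemma}\label{lem:fp}
The group $G(Q)$ is obtained from $E(Q)$ by adding the generators $x,y$ and the following relations:
\begin{enumerate}
\item $x^3=y^3=1$ and $[x,y]=1$;
\item $x$ commutes with $1\times Q$, and $y$ commutes with $Q\times1$;
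\item $pxp^{-1}=x$ and $pyp^{-1}=xy$;
\item $qyq^{-1}=y$ and $qxq^{-1}=xy$.
\end{enumerate}
In particular, if $Q$ is finitely presented then so is $G(Q)$.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the group with this presentation. The relations hold in $G(Q)$, so there is a natural homomorphism $\pi\colon\widetilde G\to G(Q)$. By (2), the elements
\[
x_g=(g,h)\,x\,(g,h)^{-1},\qquad y_h=(g,h)\,y\,(g,h)^{-1}
\]
of $\widetilde G$ depend only on $g$ and only on $h$, respectively. Conjugating (1) by $(g,h)$ gives
\begin{equation}\label{eq:cross}
x_g^3=y_h^3=1\quad\text{and}\quad[x_g,y_h]=1\qquad\text{for all }g,h\in Q.
\end{equation}
Since $(g,g)$ commutes with $p$ and $q$, conjugating (3) and (4) by $(g,g)$ gives
\begin{equation}\label{eq:pq}
px_gp^{-1}=x_g,\qquad py_gp^{-1}=x_gy_g,\qquad qy_gq^{-1}=y_g,\qquad qx_gq^{-1}=x_gy_g .
\end{equation}

Conjugate the relation $[x_g,y_h]=1$ by $p$. We find that $x_g$ commutes with $x_hy_h$. It also commutes with $y_h$, so it commutes with $x_h$. Now conjugate the same relation by $q$. We find that $y_h$ commutes with $x_gy_g$, and so with $y_g$.

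Thus the subgroup $\widetilde M$ generated by all the $x_g$ and $y_g$ is an elementary abelian $3$-group. The group $Q\times Q$ permutes these generators. By \eqref{eq:pq}, each of $p$ and $q$ conjugates $\widetilde M$ onto itself. So $\widetilde M$ is normal, and every element of $\widetilde G$ has the form $\mu\varepsilon$, with $\mu\in\widetilde M$ and $\varepsilon$ in the image of $E(Q)$.

The map $\pi$ is the identity on $E(Q)$. It sends the generators $x_g,y_g$ of $\widetilde M$ to a basis of $M(Q)$, so it maps $\widetilde M$ isomorphically onto $M(Q)$. It follows that $\pi$ is an isomorphism.

Finally, the commutation relations in (2) and in the definition of $E(Q)$ need only be imposed for $g$ in a generating set of $Q$. So if $Q$ is finitely presented, then the whole presentation can be taken to be finite.
\end{proof}

\begin{lemma}\label{lem:rf}
If $Q$ is residually finite, then so is $G(Q)$.
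\end{lemma}

\begin{proof}
First suppose that $Q$ is finite. Then $M(Q)$ is finite, so by \eqref{eq:E} the subgroup $Q*F$ has finite index in $G(Q)$. Hence $G(Q)$ is virtually free, and so it is residually finite.

In general, by \eqref{eq:E} each element of $G(Q)$ has a unique normal form $\mu\cdot w\cdot(g,g)$. Here $\mu\in M(Q)$, $w$ is a reduced word of $Q*F$, and $g\in Q$. Given a nontrivial element, let $S\subseteq Q$ be the finite set consisting of $1$, $g$, the supports of the two coordinates of $\mu$, and the syllables of $w$ that lie in $Q$. Choose a finite quotient $Q\to Q'$ that is injective on $S$. The image of our element in $G(Q')$ is again in normal form and is nontrivial. By the first case, it survives in a finite quotient.
\end{proof}

From now on let $G=G(\Lambda)$, with $\Lambda$ as in Proposition \ref{prop:units}. For $u\in R=k[\Lambda]$, define $\sigma_u\colon G\to G$ by
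\[
\sigma_u\big((r,s)\,\varepsilon\big)=(ru,su)\,\varepsilon\qquad\text{for }(r,s)\in M(\Lambda),\ \varepsilon\in E(\Lambda).
\]

\begin{lemma}\label{lem:halting}
The maps $\sigma_{u_n}$ form a halting sequence for $G$.
\end{lemma}

\begin{proof}
Right multiplication by $u$ is additive and commutes with the action of each generator of $E(\Lambda)$. So $\sigma_u$ is an endomorphism. It is injective, or surjective, exactly when $r\mapsto ru$ is. By Proposition \ref{prop:units}, each $\sigma_{u_n}$ is injective, and it is surjective if and only if $n\in K$.

The map $\sigma_u$ fixes the generators of $E(\Lambda)$. If $u=\sum_g\lambda_gg$, then in the notation of Lemma \ref{lem:fp},
\[
\sigma_u(x)=\prod_gx_g^{\lambda_g}\qquad\text{and}\qquad\sigma_u(y)=\prod_gy_g^{\lambda_g}.
\]
So words for the images of the generators under $\sigma_{u_n}$ can be computed from $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:index}]
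The group $\Lambda$ is finitely presented and residually finite. By Lemmas \ref{lem:fp} and \ref{lem:rf}, so is $G$. Hence $G$ is Hopfian and has solvable word problem. By Lemma \ref{lem:halting} it has a halting sequence. Both theorems now follow from Proposition \ref{prop:reduction}, applied in the variety of all groups.
\end{proof}

\section{Solvable groups and further consequences}\label{sec:cor}

\subsection{Derived length}

In the variety of solvable groups of derived length at most three, there is another way to make a module abelian with finitely many relations: we can force it into the second derived subgroup.

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
Let $D_8$ be the dihedral group of order $8$, and let $c$ be its central involution, which is a commutator. The group $\Gamma=\Lambda\times D_8$ is finitely presented and metabelian. Let $V=k[D_8]/(1+c)$, a $k$-algebra of dimension $4$. Put
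\[
M_1=k[\Gamma]/(1+c)=R\otimes_kV\qquad\text{and}\qquad G_1=M_1\rtimes\Gamma,
\]
where $\Gamma$ acts by left multiplication. Then $G_1$ is solvable of derived length at most three, and it is generated by $\Gamma$ and the element $x=1\otimes1$ of $M_1$. We check the hypotheses of Proposition \ref{prop:reduction}.

We can compute with the normal forms in $M_1\rtimes\Gamma$, so $G_1$ has solvable word problem. Each finite quotient $Q$ of $\Lambda$ gives a finite quotient $(k[Q]\otimes V)\rtimes(Q\times D_8)$ of $G_1$. These separate the elements of $G_1$, as in Lemma \ref{lem:rf}. So $G_1$ is residually finite, and being finitely generated it is Hopfian.

Right multiplication by $u_n$ on $M_1$ commutes with the action of $\Gamma$, so it extends to an endomorphism of $G_1$ that fixes $\Gamma$. As a right $R$-module, $M_1$ is free of rank $4$. By Proposition \ref{prop:units}, these endomorphisms form a halting sequence.

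It remains to give a finite presentation within the variety of groups of derived length at most three. Let $P$ be the group presented in this variety by the generators and relations of $\Gamma$, together with a generator $x$ and the relations
\[
x^3=1,\qquad cxc^{-1}=x^{-1}.
\]
These relations hold in $G_1$, so there is a natural homomorphism $P\to G_1$. In $P$ we have $cxc^{-1}x^{-1}=x^{-2}=x$. So $x\in P'$. Since also $c\in P'$, the same equation shows that $x\in P''$. The subgroup $P''$ is abelian and normal, so the normal closure of $x$ is abelian. It is therefore a $k[\Gamma]$-module generated by $x$, and $(1+c)x=0$. Thus it is a quotient of $M_1$. This gives a homomorphism $G_1\to P$ that is inverse to the natural one. Proposition \ref{prop:reduction} now applies to $G_1$.

Finally, let $A$ be any finitely generated metabelian group. By theorems of Hall \cite{Hal54,Hal59}, $A$ is finitely presented within the variety of metabelian groups, and it is residually finite and hence Hopfian. By a theorem of Romanovskii \cite{Rom74}, there is an algorithm that decides, given finitely many elements of $A$ and one more element, whether the last lies in the subgroup generated by the others. So $A$ has solvable word problem and $\Gen(A)$ is computable. By Lemma \ref{lem:upper}, $A$ has a computable $\dS$ Scott sentence. In particular, $G_1$ has derived length exactly three.
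\end{proof}

\subsection{Recognizing automorphisms}

The halting sequence shows directly that the condition in Paolini's criterion can fail.

\begin{corollary}
There is a finitely presented residually finite group for which no algorithm decides whether a given injective endomorphism is an automorphism. Its weak Whitehead problem is undecidable. Moreover, no computable function bounds the length of $\alpha^{-1}$ in terms of the length of $\alpha$, for automorphisms $\alpha$.
\end{corollary}

\noindent Here the length of an endomorphism is the greatest word length of the image of a generator.

\begin{proof}
Take the group $G$ of Section \ref{sec:group}, with generating tuple $\bar a$. The first statement is immediate from Lemma \ref{lem:halting}. For the second, $\sigma_{u_n}(\bar a)$ lies in the orbit of $\bar a$ if and only if $n\in K$. For the third, a computable bound would let us decide whether $n\in K$. We would list the tuples $\bar b$ within the bound, and use the word problem to test whether $\sigma_{u_n}(\bar b)=\bar a$ for one of them.
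\end{proof}

\subsection{Finite quotients}

In a finitely presented residually finite group, one solves the word problem by searching through finite quotients. The corresponding search for a witness that an endomorphism is not surjective must fail in $G$, and we can say explicitly where it fails. Bridson and Grunewald \cite{BG04} gave the first proper inclusions of finitely presented residually finite groups that induce isomorphisms of profinite completions. In the following example the two groups are isomorphic to each other.

\begin{corollary}
The group $G$ has an injective, non-surjective endomorphism that induces an automorphism of its profinite completion.
\end{corollary}

\begin{proof}
Let $T$ be an aperiodic set of Wang tiles, and let $u=1-tz_T$. Since $T$ tiles the plane, $z_T$ is not nilpotent. By the proof of Proposition \ref{prop:units}, $\sigma_u$ is injective but not surjective.

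Let $Q=\Lambda/N$ be a finite quotient of $\Lambda$. We use the notation of Lemma \ref{lem:nilpotent}. Choose $n\geq1$ such that $\tau_v\in N$ for all $v\in n\Z^2$. For such $v$, the lamps $a_{i,w}$ and $a_{i,v+w}$ have the same image in $Q$. So the map $k[B]\to k[Q]$ factors through the restriction of functions to the finite set $\Omega_n\subseteq\Omega$ of $n\Z^2$-invariant configurations.

No $c\in\Omega_n$ has an entirely good path. Otherwise its $T$-layer would be correct on arbitrarily large squares, and so it would be a periodic tiling. Hence for some $\ell$, all the functions $F_{\ell,v}$ vanish on $\Omega_n$. By \eqref{eq:power}, the image of $z_T$ in $k[Q]$ is nilpotent. Since $t$ commutes with $z_T$, the image of $u$ is a unit. So $\sigma_u$ induces an automorphism of $G(Q)$.

The kernel of any homomorphism from $G$ to a finite group contains $N\times N$ for some finite-index normal subgroup $N$ of $\Lambda$. By Lemma \ref{lem:fp}, the homomorphism then factors through $G(\Lambda/N)$. So the profinite completion of $G$ is the inverse limit of the profinite completions of the groups $G(\Lambda/N)$. The map $\sigma_u$ induces compatible automorphisms of these, and hence an automorphism of the limit.
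\end{proof}

\begin{thebibliography}{CHKM06}

\bibitem[ACH25]{ACH25} R. Alvir, B. Csima, and M. Harrison-Trainor. On the computability of optimal Scott sentences. Preprint, 2025.

\bibitem[AKM20]{AKM20} R. Alvir, J. F. Knight, and C. McCoy. Complexity of Scott sentences. \emph{Fund. Math.}, 251(2):109--129, 2020.

\bibitem[Bau73]{Bau73} G. Baumslag. Subgroups of finitely presented metabelian groups. \emph{J. Austral. Math. Soc.}, 16:98--110, 1973.

\bibitem[Ber66]{Ber66} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem[BG04]{BG04} M. R. Bridson and F. J. Grunewald. Grothendieck's problems concerning profinite completions and representations of groups. \emph{Ann. of Math. (2)}, 160:359--373, 2004.

\bibitem[CHKM06]{CHKM06} W. Calvert, V. S. Harizanov, J. F. Knight, and S. Miller. Index sets of computable structures. \emph{Algebra and Logic}, 45:306--325, 2006.

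\bibitem[Gra15]{Gra15} {\L}. Grabowski. Vanishing of $\ell^2$-cohomology as a computational problem. \emph{Bull. Lond. Math. Soc.}, 47:233--247, 2015.

\bibitem[Hal54]{Hal54} P. Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc. (3)}, 4:419--436, 1954.

\bibitem[Hal59]{Hal59} P. Hall. On the finiteness of certain soluble groups. \emph{Proc. London Math. Soc. (3)}, 9:595--622, 1959.

\bibitem[HH18]{HH18} M. Harrison-Trainor and M.-C. Ho. On optimal Scott sentences of finitely generated algebraic structures. \emph{Proc. Amer. Math. Soc.}, 146:4473--4485, 2018.

\bibitem[Ho17]{Ho17} M.-C. Ho. Describing groups. \emph{Proc. Amer. Math. Soc.}, 145(5):2223--2239, 2017.

\bibitem[Kar94]{Kar94} J. Kari. Reversibility and surjectivity problems of cellular automata. \emph{J. Comput. System Sci.}, 48:149--182, 1994.

\bibitem[Kar05]{Kar05} J. Kari. Theory of cellular automata: a survey. \emph{Theoret. Comput. Sci.}, 334:3--33, 2005.

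\bibitem[KM99]{KM99} S. Krsti\'c and J. McCool. Presenting $GL_n(k\langle T\rangle)$. \emph{J. Pure Appl. Algebra}, 141:175--183, 1999.

\bibitem[KS18]{KS18} J. F. Knight and V. Saraph. Scott sentences for certain groups. \emph{Arch. Math. Logic}, 57:453--472, 2018.

\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem[Pao24]{Pao24} G. Paolini. Computable Scott sentences and the weak Whitehead problem for finitely presented groups. \emph{Ann. Pure Appl. Logic}, 175, 2024.

\bibitem[Rem73]{Rem73} V. N. Remeslennikov. On finitely presented groups. In \emph{Proc. Fourth All-Union Symposium on the Theory of Groups}, pages 164--169, Novosibirsk, 1973.

\bibitem[Rom74]{Rom74} N. S. Romanovskii. Some algorithmic problems for solvable groups. \emph{Algebra and Logic}, 13:13--16, 1974.

\bibitem[Sco65]{Sco65} D. Scott. Logic with denumerably long formulas and finite strings of quantifiers. In \emph{Theory of Models (Proc. 1963 Internat. Sympos. Berkeley)}, pages 329--341. North-Holland, 1965.

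\end{thebibliography}

\end{document}
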